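\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{op}[thm]{Open Problem}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Hamilton-Jacobi equations on complete manifolds]{Hamilton-Jacobi equations on arbitrary complete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence and uniqueness of viscosity solutions to $u+F(du)=0$ on every complete Riemannian manifold, of finite or infinite dimension, with no condition on curvature or on injectivity or convexity radii. Completeness is shown to be necessary. The Hamiltonian need not be uniformly continuous in the momentum, even on bounded sets: equicontinuity under parallel translation is enough. The proof rests on a perturbed maximization principle whose perturbations are invariant under holonomy.
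\end{abstract}

\maketitle

\section{Introduction}

This paper has three goals, all of them concerning the equation
$$
u+F(du)=0, \eqno(*)
$$
where $F:T^*M\to\R$ and $M$ is a Riemannian manifold modelled on a Hilbert space. The first is to solve $(*)$ assuming nothing about $M$ except completeness. The second is to do without uniform continuity of $F$ in the momentum variable. The third is to examine to what extent the remaining hypotheses are necessary.

Our starting point is the existence and uniqueness theorem of Azagra, Ferrera and L\'opez-Mesas \cite[Section 6]{AFL}. They proved that $(*)$ has exactly one bounded viscosity solution under the following assumptions: $M$ is complete and has strictly positive injectivity and convexity radii; $F(x,0_x)$ is bounded; and $F$ is \emph{intrinsically uniformly continuous}, that is, uniformly continuous on all of $T^*M$ when nearby fibers are compared by parallel translation. The radii are used twice in their proof. They yield a smooth variational principle, and they make the distance function smooth on a punctured neighborhood of the diagonal of uniform size.

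The first of these uses is now unnecessary, since the smooth variational principle holds on all complete Riemannian manifolds \cite{AFLR, JS}. For Hamiltonians of the special form $H(x,\|du\|_x)$, Jaramillo, Jim\'enez-Sevilla, R\'odenas-Pedregosa and S\'anchez-Gonz\'alez \cite{JJRS} proved a comparison theorem for bounded, locally Lipschitz solutions on complete Banach-Finsler manifolds, and obtained existence under further conditions such as coercivity. In finite dimensions one can rely on local compactness; see \cite{Fathi, PZ}, and the recent comparison theorems of Bertucci and Ceccherini Silberstein \cite{BC}, which cover nonconvex Hamiltonians satisfying a Lipschitz-type condition for the Sasaki distance.

As for the Hamiltonian, there is a gap between finite and infinite dimensions already in flat space. In $\R^n$ the equation $u+H(du)=f$, with $f$ bounded and uniformly continuous, is well posed for every continuous $H$; see \cite{CL1, Ishii}. The results for this equation in Hilbert and Banach spaces that we know of \cite{CL2, DGZ, EH, BZ} require $H$ to be uniformly continuous, at least on bounded sets. Indeed, variational principles produce covectors $\zeta_n,\xi_n$ with $\|\zeta_n-\xi_n\|\to0$, and without compactness this does not force $H(\zeta_n)-H(\xi_n)\to 0$.

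Let us describe our main result, Theorem \ref{main}. We write $P_\gamma$ for parallel translation along a path $\gamma$, and $L(\gamma)$ for its length. Suppose that the functions $\zeta\mapsto F(P_\gamma\zeta)$, where $\gamma$ runs through the paths issuing from a given point, are equicontinuous at each covector, and that the Crandall-Lions type condition
$$
|F(y,P_\gamma\zeta)-F(x,\zeta)|\leq\omega\big(L(\gamma)(1+\|\zeta\|)\big),\qquad \omega(0^+)=0,
$$
holds for geodesics $\gamma$ from $x$ to $y$. We show that, \emph{on any complete Riemannian manifold, $(*)$ has a bounded viscosity solution if and only if $F(x,0_x)$ is bounded, and this solution is unique and uniformly continuous}. The same holds for every intrinsically uniformly continuous $F$, so both radius assumptions can be deleted from the theorem of \cite{AFL}. For such $F$ we also obtain a unique uniformly continuous solution when $F(x,0_x)$ is unbounded.

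In particular, $u+G(du)=f$ is well posed whenever $f$ is bounded and uniformly continuous and $G$ is \emph{merely continuous} and invariant under parallel translation. Moreover, $u$ inherits every concave modulus of continuity of $f$. To our knowledge this is new even for $M=\ell_2$, where it applies to Hamiltonians such as $G(p)=\sum_n p_n^{2n}$, which is unbounded on the ball of radius $2$.

Section 2 collects the tools we need. In Section 3 we prove a perturbed maximization principle, which is the main new ingredient: a small perturbation, invariant under parallel translation, makes maximizing sequences of tangent vectors relatively compact modulo holonomy. The iteration is that of Borwein and Preiss \cite{BP}, and the conclusion is in the spirit of Stegall's principle \cite{Stegall}.

Such a perturbation changes the Riemannian norm into a parallel Finsler norm. In Section 4 we show that the subdifferentials of the associated inf-convolutions are carried along geodesics to subdifferentials of the original function. For the Riemannian norm and proximal subdifferentials this is due to Azagra and Ferrera \cite{AF}, and the idea goes back to Ekeland's approximate Hopf-Rinow theorem \cite{Ekeland2}. The Riemannian norm suffices for intrinsically uniformly continuous $F$; the perturbed norms are what allow us to treat continuous Hamiltonians. (Penalizations by non-Riemannian actions also occur in \cite{BC}, for a different purpose.)

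Section 5 contains the maximum principle and the main theorem. Finally, in Section 6 we show that uniqueness fails on every incomplete manifold, as Mari and Pessoa's finite-dimensional characterization of completeness \cite{MP} would suggest. We also give examples showing that neither of our two conditions on $F$ can be made local in $x$.

\section{Preliminaries and tools}

Throughout, $M$ is a connected Riemannian manifold without boundary, modelled on a nonzero real Hilbert space which need not be separable. As in \cite{AFL}, the metric defines an equivalent norm on each tangent space $TM_x$, and the Riemannian distance $d$ defines the topology of $M$. We identify $TM_x$ with $T^*M_x$. Paths are piecewise $C^1$, and geodesics have any constant speed, possibly zero.

We use the following standard facts \cite{Klingenberg, Lang}. If $M$ is complete, geodesics are defined for all time. For every $p\in M$ there are $r>0$ and an open neighborhood $W\subset B(p,r)$ of $p$ such that, for all $y\in W$, the map $\exp_y:B(0_y,r)\to B(y,r)$ is a diffeomorphism with $d(y,\exp_yw)=\|w\|$, and $(y,z)\mapsto\exp_y^{-1}z$ is smooth on
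\begin{equation}\label{D}
\mathcal D=\{(y,z): y\in W,\ d(y,z)<r\}.
\end{equation}
Also, $\exp_p$ is $(1+\e)$-bi-Lipschitz on small enough balls. No uniformity in $p$ is assumed.

For $f:M\to(-\infty,\infty]$ finite at $x$, the subdifferential $D^-f(x)$ consists of those $\xi\in T^*M_x$ for which
$$
f(\exp_xh)\geq f(x)+\langle\xi,h\rangle-o(\|h\|),
$$
and $D^+f(x)=-D^-(-f)(x)$. One gets the same sets from any other chart, or from $C^1$ test functions \cite[Theorem 4.3]{AFL}. If both sets are nonempty, both equal $\{df(x)\}$. We abbreviate lower and upper semicontinuous to lsc and usc.

We need two variational results. \emph{Ekeland's principle} \cite{Ekeland1}: if $g$ is lsc and bounded below on a complete metric space, $g(p)<\infty$ and $\lambda>0$, there is a point $q$ such that $g(q)+\lambda d(p,q)\leq g(p)$ and $g+\lambda d(\cdot,q)$ attains its minimum at $q$. The \emph{fuzzy sum rule} \cite{DH}: if $f_1$ is lsc and $f_2$ is Lipschitz near a point $p$ of a Hilbert space, and $f_1+f_2$ has a finite local minimum at $p$, then for each $\e>0$ there are $x_i\in B(p,\e)$ and $\eta_i\in D^-f_i(x_i)$, $i=1,2$, with $|f_i(x_i)-f_i(p)|<\e$ and $\|\eta_1+\eta_2\|<\e$.

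\begin{lem}\label{small}
Let $f:M\to\R$ be lsc, $p\in M$, and $\lambda,\e>0$.
\begin{enumerate}
\item If $f+\lambda d(\cdot,p)$ has a local minimum at $p$, there are $x\in B(p,\e)$ and $\eta\in D^-f(x)$ with $|f(x)-f(p)|<\e$ and $\|\eta\|<\lambda+\e$.
\item If $M$ is complete and $f\geq f(p)-a-Kd(\cdot,p)$ for some $a,K\geq0$, there are $x\in B(p,a/\lambda+\e)$ and $\eta\in D^-f(x)$ with $f(x)<f(p)+\e$ and $\|\eta\|<K+\lambda+\e$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply the fuzzy sum rule to $f\circ\exp_p$ and $\lambda\|\cdot\|$. For (2), Ekeland's principle applied to $f+Kd(\cdot,p)$ gives a point $q$ with $d(p,q)\leq a/\lambda$ and $f(q)\leq f(p)$, at which $f+(K+\lambda)d(\cdot,q)$ has a minimum. Now use (1).
\end{proof}

\begin{rem}\label{coarse}
If $f:M\to\R$ is uniformly continuous, then by subdividing paths we find $K$ such that $|f(x)-f(y)|\leq1+Kd(x,y)$ for all $x,y$. The function $\ell(x)=\inf_y\{f(y)+Kd(x,y)\}$ is then $K$-Lipschitz, and $|f-\ell|\leq1$.
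\end{rem}

\begin{defn}
For $w\in TM_x$ and $w'\in TM_y$ we put
$$
\Delta(w,w')=\inf\{\|P_\gamma w-w'\| : \gamma \textrm{ is a path from } x \textrm{ to } y\}.
$$
\end{defn}
Since parallel translations are isometries, $\Delta$ is a pseudometric on $TM$. It is complete. Indeed, if $\Delta(w_k,w_{k+1})<2^{-k}$ for all $k$, we can successively choose parallel translates $\tilde w_k$ of $w_k$, all in one tangent space, with $\|\tilde w_k-\tilde w_{k+1}\|<2^{-k}$. Their limit is a $\Delta$-limit of $(w_k)$.

\section{A perturbed maximization principle modulo holonomy}

We first introduce the space of perturbations.

\begin{defn}
Let $Y$ be the space of functions $\beta:TM\to\R$ such that:
\begin{enumerate}
\item $\beta(P_\gamma w)=\beta(w)$ for every $w$ and every path $\gamma$ starting at its base point;
\item $\beta(tw)=t^2\beta(w)$ for all $t\in\R$;
\item on each tangent space, $\beta$ is $C^1$ and its gradient $\nabla\beta$ is Lipschitz.
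\end{enumerate}
By (1), the Lipschitz constant of $\nabla\beta$ is the same on all tangent spaces. We denote it by $\|\beta\|_Y$.
\end{defn}
We have $\|\nabla\beta(w)\|\leq\|\beta\|_Y\|w\|$ and $|\beta(w)|\leq\frac12\|\beta\|_Y\|w\|^2$, and $Y$ is a Banach space.

\begin{thm}\label{principle}
Let $S$ be a nonempty set, let $a,a':S\to TM$ be any maps, and let $\Phi:S\to\R$ be bounded above. For every $\e>0$ there exists $\beta\in Y$, with $\beta\geq0$ and $\|\beta\|_Y\leq\e$, which has the following property. If $(s_n)$ is a maximizing sequence for $\Phi-\beta\circ a-\beta\circ a'$ and $\sup_n\|a(s_n)\|<\infty$, then $(a(s_n))$ has a $\Delta$-convergent subsequence.
\end{thm}

The perturbation will be a series of functions of the following kind.

\begin{lem}\label{gauge}
For any unit vectors $e,e'\in TM$ there is $b\in Y$ such that $\|b\|_Y\leq32$, $b(e)=b(e')=0$, and, for all $w\in TM$,
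$$
0\leq b(w)\leq\|w\|^2,\qquad \min_{c\in\{\pm e,\pm e'\}}\Delta(w,\|w\|c)^4\leq4\|w\|^2b(w).
$$
\end{lem}
\begin{proof}
Let $O_x\subset TM_x$ be the set of all parallel translates to $x$ of $\pm e$ and $\pm e'$, and let $A_x$ be its closed convex hull. The sets $A_x$ are symmetric, and parallel translations map them onto one another. On $TM_x$ define $\phi=\operatorname{dist}(\cdot,A_x)^2$, and
$$
b(0_x)=0,\qquad b(w)=\|w\|^2\phi(\theta),\quad\textrm{where } \theta=w/\|w\|.
$$
Then $b$ has properties (1) and (2) above and vanishes at $e$ and $e'$. As $0_x\in A_x$, we have $0\leq b(w)\leq\|w\|^2$.

If $\pi$ is the metric projection onto $A_x$, then $\nabla\phi=2(\mathrm{id}-\pi)$ is $2$-Lipschitz. On the unit ball, $\phi\leq1$ and $\|\nabla\phi\|\leq2$. Now $\nabla b(0_x)=0$ and $\nabla b(w)=\|w\|Z(\theta)$, where
$$
Z(\theta)=2\phi(\theta)\theta+\nabla\phi(\theta)-\langle\nabla\phi(\theta),\theta\rangle\theta .
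$$
On the unit sphere $Z$ is bounded by $4$ and is $14$-Lipschitz. Since $\|w'\|\,\|\theta-\theta'\|\leq2\|w-w'\|$, it follows that $\nabla b$ is $32$-Lipschitz.

Finally, $O_x$ consists of unit vectors, so
$$
\operatorname{dist}(\theta,A_x)\geq1-\sup_{c\in O_x}\langle\theta,c\rangle=\tfrac12\operatorname{dist}(\theta,O_x)^2 .
$$
Squaring and multiplying by $4\|w\|^4$ gives the last inequality of the statement.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{principle}}]
Put $q=\|a\|^2+\|a'\|^2$ and $\Phi_1=\Phi$. At step $k\geq1$, choose $\e_k>0$ so small that
$$
32\e_k\leq2^{-k}\e,\qquad \e_k\,q(\bar s_j)\leq2^{j-k}\e_j^2\quad\textrm{for all } j<k.
$$
Next choose $\bar s_k\in S$ with $\Phi_k(\bar s_k)\geq\sup\Phi_k-\e_k^2$, and unit vectors $e_k,e_k'$ of which $a(\bar s_k),a'(\bar s_k)$ are multiples. Let $b_k$ be given by Lemma \ref{gauge} for $e_k,e_k'$, and set
$$
\Phi_{k+1}=\Phi_k-\e_k(b_k\circ a+b_k\circ a').
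$$
The function $\beta=\sum_k\e_kb_k$ is nonnegative, and $\|\beta\|_Y\leq\e$. Write $\Phi_\infty=\Phi-\beta\circ a-\beta\circ a'$. Since $b_k$ vanishes at $a(\bar s_k)$ and $a'(\bar s_k)$,
$$
\sup\Phi_\infty\geq\Phi_\infty(\bar s_k)\geq\Phi_k(\bar s_k)-\sum_{j>k}\e_j\,q(\bar s_k)\geq\sup\Phi_k-2\e_k^2 .
$$

Let $(s_n)$ be a maximizing sequence for $\Phi_\infty$ with $\|a(s_n)\|\leq R$, and fix $k$. For all large $n$,
$$
\sup\Phi_k-3\e_k^2\leq\Phi_\infty(s_n)\leq\Phi_k(s_n)-\e_kb_k(a(s_n)),
$$
so that $b_k(a(s_n))\leq3\e_k$. By Lemma \ref{gauge}, all but finitely many of the vectors $a(s_n)$ lie within $\Delta$-distance $(12R^2\e_k)^{1/4}$ of the compact set $[-R,R]e_k\cup[-R,R]e_k'$. As $k$ is arbitrary, the sequence $(a(s_n))$ is totally bounded. The result follows from the completeness of $\Delta$.
\end{proof}

\section{Inf-convolutions with parallel norms}

In this section $M$ is complete.

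\medskip
\noindent{\bf Parallel norms}

Fix $0<\e\leq1/2$ and $\beta\in Y$ with $\beta\geq0$ and $\|\beta\|_Y\leq\e$. Define
$$
Q(w)=\tfrac12\|w\|^2+\beta(w),\qquad Jw=\nabla Q(w)=w+\nabla\beta(w),\qquad N=\sqrt{2Q}.
$$
On each tangent space $J$ is the identity plus a contraction. Hence it is bijective and monotone, and
\begin{equation}\label{J}
\tfrac12\|w-w'\|\leq\|Jw-Jw'\|\leq\tfrac32\|w-w'\|.
\end{equation}
Moreover $J(tw)=tJw$ for $t\in\R$, and $J$ commutes with parallel translations. The function $Q$ is convex, so $N$ is a norm, and differentiating $N$ gives $|\langle Jw,h\rangle|\leq N(w)N(h)$.

Near a point $p$, let $\Pi_y:TM_y\to TM_p$ be parallel translation along the radial geodesic. This is a smooth local trivialization of $TM$, and $Q\circ\Pi_y=Q$. In particular $N$ is continuous on $TM$. Let $d_N(x,y)$ be the infimum of the $N$-lengths $\int N(\gamma')$ of the paths from $x$ to $y$. Then
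\begin{equation}\label{dN}
d^2\leq d_N^2\leq(1+\e)d^2 .
\end{equation}
The next lemma says that short Riemannian geodesics are minimizing for $N$ as well. In finite dimensions this is a familiar property of Berwald metrics.

\begin{lem}\label{local}
Every $p\in M$ has an open neighborhood $B$ such that, for $y,z\in B$,
$$
\tfrac12d_N(y,z)^2=E(y,z):=Q(\exp_y^{-1}z).
$$
In the exponential chart at $p$, the function $E$ is $C^1$ with Lipschitz derivative on $B\times B$. If $\sigma(t)=\exp_y(t\exp_y^{-1}z)$, then
$$
\frac{\partial E}{\partial y}(y,z)=-J\sigma'(0),\qquad \frac{\partial E}{\partial z}(y,z)=J\sigma'(1).
$$
\end{lem}
\begin{proof}
On the set $\mathcal D$ of \eqref{D}, $E(y,z)=Q(\Pi_y\exp_y^{-1}z)$ is the composition of $Q|_{TM_p}$ with a smooth map. So $E$ is $C^1$ on $\mathcal D$, and its derivative is Lipschitz near $(p,p)$.

Let $(y_s,z_s)$ be a smooth curve in $\mathcal D$, and let $t\mapsto\Gamma(s,t)$, $0\leq t\leq1$, be the corresponding geodesics. For each $t$ we have $E(y_s,z_s)=Q(\partial_t\Gamma)$. Using the invariance of $Q$, the symmetry of the connection, and the fact that $J\partial_t\Gamma$ is parallel in $t$, we get
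$$
\frac{d}{ds}E(y_s,z_s)=\langle J\partial_t\Gamma,\nabla_s\partial_t\Gamma\rangle
=\langle J\partial_t\Gamma,\nabla_t\partial_s\Gamma\rangle
=\partial_t\langle J\partial_t\Gamma,\partial_s\Gamma\rangle .
$$
Integration over $t\in[0,1]$ gives the partial derivatives.

Fix $y\in W$ and put $\nu=\sqrt{2E(y,\cdot)}$ on $B(y,r)$. For $z\neq y$,
$$
|d\nu(z)(h)|=\frac{|\langle J\sigma'(1),h\rangle|}{N(\sigma'(1))}\leq N(h).
$$
Thus a path from $y$ to $z$ inside $B(y,r)$ has $N$-length at least $\nu(z)$, which is the $N$-length of $\sigma$. A path from $y$ that leaves $B(y,r)$ has $N$-length at least $r$, and $r>\nu(z)$ if $d(y,z)<r/2$. So $d_N(y,z)=\nu(z)$ for such $z$.
\end{proof}

\medskip
\noindent{\bf Transport of subdifferentials}

Let $v:M\to(-\infty,\infty]$ be lsc and not identically $\infty$, and assume that $v\geq\ell$ for some $K$-Lipschitz function $\ell$. Set $v_0=v$ and
$$
v_t(x)=\inf_{y\in M}\Big\{v(y)+\frac{d_N(x,y)^2}{2t}\Big\},\qquad t>0.
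$$

\begin{lem}\label{basic}
The functions $v_t$ have the following properties.
\begin{enumerate}
\item $(t,x)\mapsto v_t(x)$ is finite and continuous for $t>0$, and lsc on $[0,\infty)\times M$.
\item $v_t=(v_{t-s})_s$ for $0<s\leq t$.
\item Given $t>0$ and a neighborhood $B$ of a point $p$, there is $s\in(0,t)$ such that $v_t(x)=\inf_{z\in B}\{v_{t-s}(z)+d_N(x,z)^2/(2s)\}$ for all $x$ near $p$.
\item $D^+v_t(p)\neq\emptyset$ for all $t>0$ and $p\in M$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $v(y)\geq\ell(x)-Kd_N(x,y)$, we have
\begin{equation}\label{confine}
v(y)+\frac{d_N(x,y)^2}{2t}\geq\ell(x)-K^2t+\frac{d_N(x,y)^2}{4t}.
\end{equation}
In particular $v_t\geq\ell-K^2t$. For $t>0$ the function $v_t(x)$ is locally bounded above. By \eqref{confine}, the infimum may therefore be restricted, locally in $(t,x)$, to a bounded set, and $v_t(x)$ is locally Lipschitz. If $t_n\to0$, $x_n\to x$ and $v_{t_n}(x_n)<A<\infty$, then \eqref{confine} provides points $y_n\to x$ with $v(y_n)<A$, whence $v(x)\leq A$. This proves (1).

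In (2) we may assume $s<t$. One inequality follows from $(a+b)^2/t\leq a^2/s+b^2/(t-s)$. The other follows by dividing an almost shortest path in the ratio $s:(t-s)$.

For (3), apply \eqref{confine} to the function $v_{t-s}\geq\ell-K^2t$ and the time $s$. It shows that, uniformly for $x$ near $p$, only points at distance $O(\sqrt s)$ from $x$ matter in the infimum defining $(v_{t-s})_s(x)=v_t(x)$.

Finally, by (3) and Lemma \ref{local}, there is $C$ such that $h\mapsto v_t(\exp_ph)-C\|h\|^2$ is an infimum of concave functions on a ball around $0_p$. Being concave and continuous, it has a supergradient at $0_p$. This gives (4).
\end{proof}

\begin{thm}\label{transport}
Let $t>0$ and $\xi\in D^-v_t(x)$. Put $w=-J^{-1}\xi$, $\gamma(s)=\exp_x(sw)$ for $0\leq s\leq t$, and $y=\gamma(t)$. Then
$$
v_t(x)=v(y)+tQ(w)\qquad\textrm{and}\qquad P_\gamma\xi\in D^-v(y).
$$
If $\beta=0$, then $\gamma$ is the only minimizing geodesic from $x$ to $y$.
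\end{thm}
\begin{proof}
Consider $g(s)=v_{t-s}(\gamma(s))+sQ(w)$ on $[0,t]$. It is lsc by Lemma \ref{basic}(1). It is nondecreasing by Lemma \ref{basic}(2), because $d_N(\gamma(s'),\gamma(s))\leq|s-s'|N(w)$. Hence $\{s:g(s)=g(0)\}$ is a closed interval $[0,s_0]$.

\begin{claim}\label{start}
$s_0>0$.
\end{claim}
Take the neighborhood $B$ of $x$ from Lemma \ref{local}, and $s$ as in Lemma \ref{basic}(3). Choose $z_n\in B$ so that, with $w_n=s^{-1}\exp_x^{-1}z_n$,
$$
v_{t-s}(z_n)+sQ(w_n)=v_t(x)+\delta_n,\qquad\delta_n\to0.
$$
By Lemma \ref{local} there is $C$, independent of $n$, such that for $h$ in a fixed ball around $0_x$,
$$
v_t(\exp_xh)\leq v_{t-s}(z_n)+\frac{E(\exp_xh,z_n)}{s}\leq v_t(x)+\delta_n-\langle Jw_n,h\rangle+C\|h\|^2 .
$$
As $\xi\in D^-v_t(x)$, it follows that $\langle\xi+Jw_n,h\rangle\leq\delta_n+o(\|h\|)$, where the last term does not depend on $n$. Take the supremum over $\|h\|=\rho$, divide by $\rho$, and let first $n\to\infty$ and then $\rho\to0$. We obtain $Jw_n\to-\xi$, so $w_n\to w$ by \eqref{J}. Since $v_{t-s}$ is continuous, $g(s)=g(0)$, and the claim is proved.

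\begin{claim}\label{carry}
$-J\gamma'(s_0)\in D^-v_{t-s_0}(\gamma(s_0))$.
\end{claim}
Apply Lemma \ref{local} at $\gamma(s_0)$, and take $s\in(0,s_0)$ close to $s_0$. By Lemma \ref{basic}(2), for $z$ near $\gamma(s_0)$,
$$
v_{t-s_0}(z)\geq v_{t-s}(\gamma(s))-\frac{E(\gamma(s),z)}{s_0-s}.
$$
Equality holds at $z=\gamma(s_0)$, because $g(s)=g(s_0)$. The derivative of the right side at that point is $-J\gamma'(s_0)$, which proves the claim.

\medskip

If $s_0<t$, we may apply Claim \ref{start} to the subdifferential of $v_{t-s_0}$ found in Claim \ref{carry}. The associated geodesic is $s\mapsto\gamma(s_0+s)$, so $g$ would remain constant beyond $s_0$. Therefore $s_0=t$. This proves the first two assertions, since $-J\gamma'(t)=P_\gamma\xi$.

Suppose now that $\beta=0$. From $v(y)+tQ(w)=v_t(x)\leq v(y)+d(x,y)^2/(2t)$ we see that $\gamma$ is minimizing. If $\tilde\gamma:[0,t]\to M$ is any minimizing geodesic from $x$ to $y$, and $s>0$ is small, then
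$$
v_t(x')\leq v(y)+(t-s)Q(w)+\frac{E(x',\tilde\gamma(s))}{s}
$$
for $x'$ near $x$, with equality at $x$. Thus $-\tilde\gamma'(0)\in D^+v_t(x)$. This forces $-\tilde\gamma'(0)=\xi$, that is, $\tilde\gamma=\gamma$.
\end{proof}

\begin{rem}\label{HR}
Take $\beta=0$, $v(y)=0$, and $v=\infty$ off $y$. By Lemma \ref{small}(2) with $\lambda$ large, $v_1=d(\cdot,y)^2/2$ is subdifferentiable on a dense set. So we recover Ekeland's result \cite{Ekeland2} that the points joined to $y$ by a unique minimizing geodesic are dense in $M$.
\end{rem}

\medskip
\noindent{\bf The difference of two functions}

Let $u,v:M\to\R$ be usc and lsc respectively, and suppose that
\begin{equation}\label{growth}
u\leq\ell+C\ \textrm{ and }\ v\geq\ell-C\ \textrm{ for some Lipschitz function $\ell$ and some $C\geq 0$.}
\end{equation}
This holds in particular when $u$ and $v$ are bounded. For $\alpha>0$ the number
$$
m(\alpha)=\sup_{x,y\in M}\{u(x)-v(y)-\alpha d(x,y)^2\}
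$$
is then finite. The following proposition takes the place of the doubling argument of \cite{AFL}. In its proof the perturbation $\beta$ is chosen according to $u$, $v$ and $\alpha$.

\begin{prop}\label{doubling}
Let $\alpha>0$ and $0<\e\leq1/2$. There exist a number $r\geq0$, points $x_n,y_n,z_n\in M$, covectors $\zeta_n,\xi_n\in T^*M_{z_n}$, and geodesics $\gamma_n$ from $z_n$ to $x_n$ and $\sigma_n$ from $z_n$ to $y_n$, such that:
\begin{enumerate}
\item[(i)] $P_{\gamma_n}\zeta_n\in D^+u(x_n)$ and $P_{\sigma_n}\xi_n\in D^-v(y_n)$;
\item[(ii)] $L(\gamma_n)\to r/2$, $L(\sigma_n)\to r/2$, $\|\zeta_n-\xi_n\|\to0$, and $\limsup_n\|\zeta_n\|\leq3\alpha r$;
\item[(iii)] $\liminf_n\big(u(x_n)-v(y_n)\big)\geq m((1+\e)\alpha)+\alpha r^2$.
\end{enumerate}
Moreover, we may require either one of the following:
\begin{enumerate}
\item[(iv)] $\Delta(\zeta_n,\zeta_0)\to0$ for some $\zeta_0\in T^*M$;
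\item[(iv$'$)] each $\gamma_n$ and each $\sigma_n$ is the only minimizing geodesic between its endpoints.
\end{enumerate}
\end{prop}
\begin{proof}
Let $t=1/(4\alpha)$. On the set $S=\{(z,a,a'):z\in M,\ a,a'\in TM_z\}$ define
$$
\Phi(z,a,a')=\frac{u(\exp_z(ta))-v(\exp_z(-ta'))}{t}-\frac{\|a\|^2+\|a'\|^2}{2}.
$$
If $K$ is a Lipschitz constant for $\ell$, then
\begin{equation}\label{coercive}
\Phi(z,a,a')\leq\frac{2C}{t}+K(\|a\|+\|a'\|)-\frac{\|a\|^2+\|a'\|^2}{2}.
\end{equation}
So $\Phi$ is bounded above. To obtain (iv) we take $\beta$ from Theorem \ref{principle}, and to obtain (iv$'$) we take $\beta=0$. Form the inf-convolutions for this $\beta$, and put $g=(-u)_t+v_t$. Since $d_N$ is a length distance,
$$
\mu:=\sup_M(-g)=\sup_{x,y}\{u(x)-v(y)-\alpha d_N(x,y)^2\},
$$
and \eqref{dN} gives $m((1+\e)\alpha)\leq\mu\leq m(\alpha)$. The function $\Psi=t\,(\Phi-\beta(a)-\beta(a'))$ satisfies
\begin{equation}\label{Psi}
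\Psi(z,a,a')=u(\exp_z(ta))-v(\exp_z(-ta'))-tQ(a)-tQ(a')\leq-g(z)\leq\mu .
\end{equation}

By Lemma \ref{small}(2), with $K=0$, there are $z_n\in M$ and $\eta_n\in D^-g(z_n)$ such that $g(z_n)\to-\mu$ and $\|\eta_n\|\to0$. By Lemma \ref{basic}(4) we can pick
$$
-\zeta_n\in D^+(-u)_t(z_n),\qquad \xi_n\in D^+v_t(z_n).
$$
Then $\xi_n-\zeta_n\in D^+g(z_n)$, and so $\xi_n-\zeta_n=\eta_n$. Writing $v_t=g-(-u)_t$, we see that $\xi_n=\eta_n+\zeta_n\in D^-v_t(z_n)$. In the same way, $-\zeta_n\in D^-(-u)_t(z_n)$.

Put $a_n=J^{-1}\zeta_n$ and $a_n'=J^{-1}\xi_n$, and define
$$
\gamma_n(s)=\exp_{z_n}(sa_n),\qquad\sigma_n(s)=\exp_{z_n}(-sa_n'),\qquad 0\leq s\leq t,
$$
with endpoints $x_n=\gamma_n(t)$ and $y_n=\sigma_n(t)$. Theorem \ref{transport}, applied to $-u$ and to $v$, gives (i). It also gives
\begin{equation}\label{attained}
\Psi(z_n,a_n,a_n')=u(x_n)-v(y_n)-tQ(a_n)-tQ(a_n')=-g(z_n)\longrightarrow\mu .
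\end{equation}
In view of \eqref{Psi}, $(z_n,a_n,a_n')$ is a maximizing sequence for $\Psi$. By \eqref{coercive} and $\Psi\leq t\Phi$, the norms $\|a_n\|$ are bounded. Passing to a subsequence, we may assume that $t\|a_n\|$ converges to some number $r/2$.

By \eqref{J} we have $\|a_n-a_n'\|\leq2\|\eta_n\|\to0$ and $\|\zeta_n\|\leq\frac32\|a_n\|\to3\alpha r$, which proves (ii). Property (iii) follows from \eqref{attained}, because
$$
tQ(a_n)+tQ(a_n')\geq\frac t2\big(\|a_n\|^2+\|a_n'\|^2\big)\longrightarrow\alpha r^2 .
$$
If $\beta=0$, then (iv$'$) is part of Theorem \ref{transport}. If $\beta$ comes from Theorem \ref{principle}, then $\Delta(a_n,a_0)\to0$ for some $a_0\in TM$ along a further subsequence. As $J$ commutes with parallel translations, $\Delta(\zeta_n,Ja_0)\leq\frac32\Delta(a_n,a_0)$, and (iv) follows.
\end{proof}

\section{Existence and uniqueness of viscosity solutions}

We use the same notion of solution as \cite{AFL}. A \emph{subsolution} of $(*)$ is a usc function $u:M\to\R$ with $u(x)+F(x,\zeta)\leq0$ for all $x\in M$ and $\zeta\in D^+u(x)$. A \emph{supersolution} is an lsc function $v:M\to\R$ with $v(x)+F(x,\xi)\geq0$ for all $x\in M$ and $\xi\in D^-v(x)$. A \emph{viscosity solution} is a function which is both.

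\begin{defn}\label{admissible}
Consider the following conditions on $F:T^*M\to\R$.
\begin{enumerate}
\item[(F1)] For every $\zeta_0\in T^*M$ and $\e>0$ there is $\delta>0$ such that $|F(x,\xi)-F(x,\zeta)|\leq\e$ whenever $x\in M$, $\zeta\in T^*M_x$ is a parallel translate of $\zeta_0$, and $\|\xi-\zeta\|\leq\delta$.
\item[(F2)] There is a nondecreasing $\omega:[0,\infty)\to[0,\infty]$ with $\omega(0^+)=0$ such that
$$
|F(y,P_\gamma\zeta)-F(x,\zeta)|\leq\omega\big(L(\gamma)(1+\|\zeta\|)\big)
$$
for all $x,y\in M$, all geodesics $\gamma$ from $x$ to $y$, and all $\zeta\in T^*M_x$.
\item[(F1$'$)] Condition (F1) holds with $\delta$ depending only on $\e$ and on a bound for $\|\zeta_0\|$.
\item[(F2$'$)] Condition (F2) holds for those $\gamma$ which are the only minimizing geodesic between their endpoints.
\end{enumerate}
We call $F$ \emph{admissible} if it satisfies (F1) and (F2), or else (F1$'$) and (F2$'$). We write $F_0(x)=F(x,0_x)$.
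\end{defn}

\begin{rem}\label{iuc}
Let us say that $F$ is \emph{intrinsically uniformly continuous} if for every $\e>0$ there is $\delta>0$ such that $|F(x,\zeta)-F(y,\xi)|\leq\e$ whenever $x$ and $y$ are joined by a unique minimizing geodesic $\gamma$, with $L(\gamma)\leq\delta$ and $\|P_\gamma\zeta-\xi\|\leq\delta$. On manifolds with positive injectivity and convexity radii this is the definition of \cite{AFL}. Such an $F$ satisfies (F1$'$) and (F2$'$). By subdividing segments in the fibers, we see that it also satisfies
\begin{equation}\label{bdd}
\sup\{|F(x,\zeta)-F_0(x)|: x\in M,\ \|\zeta\|\leq R\}<\infty\quad\textrm{for every } R>0.
\end{equation}
The admissible class is much larger. For instance, it contains $\|\zeta\|^2+\zeta(X(x))$ for every bounded smooth vector field $X$ with bounded covariant derivative, and it contains the Hamiltonians of Corollary \ref{parallel} below.
\end{rem}

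\begin{lem}\label{cont}
An admissible $F$ is continuous. If $M$ is complete, then $F_0$ is uniformly continuous.
\end{lem}
\begin{proof}
In either case $F$ satisfies (F1) and (F2$'$). Let $(x_n,\zeta_n)\to(x,\zeta)$, and translate $\zeta_n$ to $\zeta_n'\in T^*M_x$ along the radial geodesic. Then $\zeta_n'\to\zeta$, so $F(x,\zeta_n')\to F(x,\zeta)$ by (F1), while $F(x_n,\zeta_n)-F(x,\zeta_n')\to0$ by (F2$'$). If $M$ is complete, then Remark \ref{HR}, (F2$'$) and continuity give $|F_0(x)-F_0(y)|\leq\omega(2d(x,y))$ for all $x,y$.
\end{proof}

\begin{thm}[Maximum principle]\label{max}
Let $M$ be complete and $F$ admissible. Let $u$ be a subsolution and $v$ a supersolution of $(*)$ which satisfy \eqref{growth}. Then for every $\e>0$ there is $\delta>0$ such that $u(x)-v(y)\leq\e$ whenever $d(x,y)\leq\delta$. In particular, $u\leq v$.
\end{thm}
\begin{proof}
The function $m(\alpha)$ is nonincreasing and bounded below by $\sup(u-v)$, so it has a finite limit $m_\infty$ as $\alpha\to\infty$. Since $u(x)-v(y)\leq m(\alpha)+\alpha d(x,y)^2$, it is enough to show that $m_\infty\leq0$.

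Fix $\alpha>0$ and apply Proposition \ref{doubling} with $\e=1/2$. We choose (iv) if $F$ satisfies (F1) and (F2), and (iv$'$) otherwise. In both cases
\begin{equation}\label{vertical}
F(z_n,\xi_n)-F(z_n,\zeta_n)\longrightarrow0 .
\end{equation}
Indeed, in the first case, for any $\delta>0$ and all large $n$, both $\zeta_n$ and $\xi_n$ are within $\delta$ of one and the same parallel translate of $\zeta_0$, so (F1) applies. In the second case \eqref{vertical} follows from (ii) and (F1$'$).

By (i) we have
\begin{equation}\label{visc}
u(x_n)-v(y_n)\leq F(y_n,P_{\sigma_n}\xi_n)-F(x_n,P_{\gamma_n}\zeta_n).
\end{equation}
Use (F2) or (F2$'$) along $\gamma_n$ and $\sigma_n$, and let $n\to\infty$. From (ii), (iii) and \eqref{vertical} we get
\begin{equation}\label{final}
m_\infty\leq2\,\omega(r+3\alpha r^2+1/\alpha),
\end{equation}
where $r$ depends on $\alpha$. On the other hand, $u(x_n)-v(y_n)\leq m(\alpha/2)+\frac\alpha2d(x_n,y_n)^2$ and $\limsup_nd(x_n,y_n)\leq r$. As in \cite[Lemma 3.1]{CIL}, this and (iii) yield
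$$
\frac{\alpha r^2}{2}\leq m(\alpha/2)-m(3\alpha/2)\longrightarrow0\qquad\textrm{as }\alpha\to\infty .
$$
Letting $\alpha\to\infty$ in \eqref{final}, we conclude that $m_\infty\leq0$.
\end{proof}

Existence comes from Ishii's version of Perron's method \cite{Ishii}, as in \cite{DGZ, AFL}. We include the argument in order to check that it needs only the continuity of $F$. The usc and lsc envelopes of a function $u$ are denoted by $u^*$ and $u_*$.

\begin{prop}\label{Perron}
Let $F$ be continuous, and let $\underline u\leq\overline u$ be a continuous subsolution and a continuous supersolution of $(*)$. Then there is a subsolution $u$ such that $\underline u\leq u\leq\overline u$ and $u_*$ is a supersolution.
\end{prop}
\begin{proof}
Let $\mathcal F$ be the family of subsolutions lying between $\underline u$ and $\overline u$, and put $u=(\sup\mathcal F)^*$. In both steps below we work in the exponential chart at a point $p$, so that $p=0$ and $F$ is a continuous function of $(h,\zeta)$.

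\noindent{\bf Step 1.} We show that $u$ is a subsolution. Let $\zeta\in D^+u(0)$ and $\e>0$. Choose $\rho\in(0,\e)$ so that $u(h)\leq u(0)+\langle\zeta,h\rangle+\e\rho$ for $\|h\|\leq\rho$. Then choose $\psi\in\mathcal F$ and $\|h_0\|<\rho/4$ such that $g=\langle\zeta,\cdot\rangle-\psi+u(0)$ satisfies $g(h_0)<\e\rho$. Note that $g\geq-\e\rho$ on the closed ball of radius $\rho$.

Ekeland's principle on this ball, with $\lambda=8\e$, gives a point $h_1$ with $\|h_1\|<\rho/2$ and $|g(h_1)|\leq\e\rho$, at which $g+8\e\|\cdot-h_1\|$ has a minimum. By Lemma \ref{small}(1) there are $\|h_2\|<\rho$ and $\eta\in D^-g(h_2)$ with $|g(h_2)|\leq2\e\rho$ and $\|\eta\|\leq9\e$. Then $\zeta-\eta\in D^+\psi(h_2)$, so $\psi(h_2)+F(h_2,\zeta-\eta)\leq0$. Letting $\e\to0$ we get $u(0)+F(0,\zeta)\leq0$.

\noindent{\bf Step 2.} Suppose that $\xi\in D^-u_*(0)$ and $u_*(0)+F(0,\xi)<0$. Then $u_*(0)<\overline u(0)$, since otherwise $\xi\in D^-\overline u(0)$ and $\overline u$ would not be a supersolution. For $\|h\|<\rho$ define
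$$
\varphi(h)=u_*(0)+\langle\xi,h\rangle+\e\big(\rho-8\|h\|^2/\rho\big),
$$
so that $\|d\varphi-\xi\|\leq16\e$. If first $\e$ and then $\rho$ are chosen small enough, $\varphi$ is a classical subsolution, $\varphi\leq\overline u$, and $u_*(h)\geq u_*(0)+\langle\xi,h\rangle-\e\rho$ on this ball. In particular $\varphi\leq u$ when $\rho/2\leq\|h\|<\rho$.

Hence the function equal to $\max\{u,\varphi\}$ on the ball, and to $u$ elsewhere, belongs to $\mathcal F$. Thus $u\geq\varphi$ near $0$, and $u_*(0)\geq\varphi(0)=u_*(0)+\e\rho$, which is absurd.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $M$ be a complete Riemannian manifold, of finite or infinite dimension, and let $F:T^*M\to\R$ be admissible.
\begin{enumerate}
\item The equation $u+F(du)=0$ has a bounded viscosity solution if and only if $F_0$ is bounded. In that case the bounded solution is unique, and it is uniformly continuous.
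\item If $F$ satisfies \eqref{bdd}, then the equation has exactly one uniformly continuous viscosity solution, whether or not $F_0$ is bounded.
\end{enumerate}
In particular, both conclusions hold for every intrinsically uniformly continuous $F$.
\end{thm}
\begin{proof}
(1) If $|F_0|\leq A$, then the constants $-A$ and $A$ are a subsolution and a supersolution. Let $u$ be given by Proposition \ref{Perron}. Theorem \ref{max}, applied to $u$ and $u_*$, shows that $u=u_*$ and that $u$ is uniformly continuous. Uniqueness also follows from Theorem \ref{max}.

Conversely, let $u$ be a solution with $|u|\leq A$. Let $\delta$ be given by (F1) for $\zeta_0=0$ and $\e=1$. By Lemma \ref{small}(2), within distance $4A/\delta+1$ of any point of $M$ there is a point $x$ with some $\xi\in D^-u(x)$ of norm at most $\delta$. At such a point $F_0(x)\geq F(x,\xi)-1\geq-A-1$. By Lemma \ref{cont} and Remark \ref{coarse}, $F_0$ is bounded below. The same argument with superdifferentials shows that $F_0$ is bounded above.

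(2) By Lemma \ref{cont} and Remark \ref{coarse} there is a Lipschitz function $\ell$ with $|\ell+F_0|\leq1$. Its sub- and superdifferentials are uniformly bounded. So, by \eqref{bdd}, $\ell-C$ is a subsolution and $\ell+C$ is a supersolution when $C$ is large. As before, Proposition \ref{Perron} and Theorem \ref{max} give a uniformly continuous solution.

Now let $u$ be any uniformly continuous solution, and take $K$ such that $|u(x)-u(y)|\leq1+Kd(x,y)$. By Lemma \ref{small}(2), every ball of radius $2$ contains a point $x$ with some $\xi\in D^-u(x)$ of norm at most $K+2$. By \eqref{bdd}, $u+F_0$ is bounded below on the set of these points. By Remark \ref{coarse}, it is bounded below on $M$. Similarly it is bounded above. Thus $u-\ell$ is bounded for every uniformly continuous solution $u$, and Theorem \ref{max} gives uniqueness.

The last assertion follows from Remark \ref{iuc}.
\end{proof}

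For Hamiltonians which are invariant under parallel translation, continuity is all that is needed. In this case we also get an estimate which does not involve the geometry of $M$.

\begin{cor}\label{parallel}
Let $M$ be complete, let $G:T^*M\to\R$ be continuous and invariant under parallel translation, and let $f:M\to\R$ be bounded and uniformly continuous. Then $u+G(du)=f$ has a unique bounded viscosity solution. If $|f(x)-f(y)|\leq\vartheta(d(x,y))$ for all $x,y$, where $\vartheta:[0,\infty)\to[0,\infty)$ is continuous, concave and nondecreasing, then $u$ satisfies the same inequality.

In particular, this holds for every continuous function $G$ of the gradient on a Hilbert space.
\end{cor}
\begin{proof}
The function $F=G-f$ satisfies (F1) and (F2), and $F_0$ is bounded, so Theorem \ref{main} applies. Use Proposition \ref{doubling} with $v=u$ and property (iv). By \eqref{visc}, \eqref{vertical} and the invariance of $G$,
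$$
u(x_n)-u(y_n)\leq f(x_n)-f(y_n)+o(1)\leq\vartheta(r)+o(1).
$$
Hence $m((1+\e)\alpha)\leq\vartheta(r)-\alpha r^2$. Letting $\e\to0$, we get
$$
u(x)-u(y)\leq\alpha d(x,y)^2+\sup_{r\geq0}\{\vartheta(r)-\alpha r^2\}\qquad\textrm{for all }\alpha>0 .
$$
Suppose $D=d(x,y)>0$, and let $\alpha_0\geq0$ be a supergradient at $D^2$ of the concave function $s\mapsto\vartheta(\sqrt s)$. For $\alpha>\alpha_0$ the supremum is at most $\vartheta(D)-\alpha_0D^2$. Now let $\alpha\downarrow\alpha_0$.
\end{proof}

\section{On the necessity of the hypotheses}

We first show that the assumption on $M$ in Theorem \ref{main} is the weakest possible. In finite dimensions, a closely related characterization of completeness by a viscosity form of Ekeland's principle is proved in \cite{MP}.

\begin{thm}\label{complete}
For a Riemannian manifold $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is complete.
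\item For every admissible $F$ with $F_0$ bounded, $(*)$ has exactly one bounded viscosity solution.
\item The only bounded viscosity solution of $u-\|du\|=0$ is $u=0$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\implies(2)$ is part of Theorem \ref{main}. $(2)\implies(3)$ holds because $-\|\zeta\|$ is intrinsically uniformly continuous.

$(3)\implies(1)$. Suppose that $(p_k)$ is a Cauchy sequence with no limit. The function $\rho(x)=\lim_kd(x,p_k)$ is positive and $1$-Lipschitz, and $\rho(p_k)\to0$. We show that $u=e^{-\rho}$ is a solution, which contradicts (3).

Since $|u(y)-u(x)|\leq(u(x)+o(1))\,d(x,y)$ as $y\to x$, every $\xi\in D^-u(x)$ satisfies $\|\xi\|\leq u(x)$. So $u$ is a supersolution.

Next let $0<s<\rho(x)$. For large $k$ we have $\rho(p_k)<s^2/2$, and there is a path from $x$ to $p_k$ whose length lies between $s$ and $\rho(x)+s^2/2$. Let $x_s$ be its point at arc length $s$. Then $d(x,x_s)\leq s$ and $\rho(x_s)\leq\rho(x)-s+s^2$, so $u(x_s)-u(x)\geq u(x)(s-s^2)$. Letting $s\to0$, we find that $\|\zeta\|\geq u(x)$ for every $\zeta\in D^+u(x)$. So $u$ is a subsolution.
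\end{proof}

Conditions (F1) and (F2) are both uniform in $x$. The next two examples show that neither can be replaced by its local version.

\begin{ex}\label{ex1}
On $M=\R$, let $F(x,p)=-\min\{1,e^{|x|}|p|\}$. This function is bounded, locally Lipschitz, and $1$-Lipschitz in $x$ for every $p$, so it satisfies (F2). Both $0$ and $u(x)=\exp(-e^{-|x|})$ are bounded solutions of $(*)$. Indeed, $e^{|x|}|u'(x)|=u(x)<1$ for $x\neq0$, while $D^+u(0)=\emptyset$ and $D^-u(0)=[-u(0),u(0)]$.
\end{ex}

\begin{ex}\label{ex2}
Let $M=\R\times\ell_2$, with points $(s,y)$, and let $(e_n)$ be the usual basis of $\ell_2$. Take Lipschitz functions $\theta_n:\R\to[0,1]$ supported in $[\frac34\cdot4^{-n},\frac32\cdot4^{-n}]$, with $\theta_n(4^{-n})=1$. Set
$$
f_n(s,y)=\theta_n(s)\max\{0,1-\|y-3e_n\|\},\qquad f=\sum_{n}f_n .
$$
Near any point at most one term is nonzero, so $f$ is locally Lipschitz and $0\leq f\leq1$. We claim that
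$$
u-\|d_yu\|=f
$$
has no bounded viscosity solution, although its Hamiltonian is $1$-Lipschitz in the momentum.

Suppose that $u$ is such a solution. Then $u$ is a supersolution of the equation with right side $f_n$, and $\theta_n(s)e^{-\|y-3e_n\|}$ is a subsolution of that equation. As $f_n$ is Lipschitz, Theorem \ref{max} gives $u(4^{-n},0)\geq e^{-3}$.

On the other hand, $f\leq g_n:=\min\{1,2\cdot4^n|s-2\cdot4^{-n}|\}$. So $u$ is a subsolution of the equation with right side $g_n$, of which $g_n$ itself is a solution. Theorem \ref{max} now gives $u(2\cdot4^{-n},0)\leq0$. Therefore $u$ is discontinuous at the origin, a contradiction.
\end{ex}

\begin{rem}
A controlled loss of uniformity in (F1) is harmless. Let $\kappa:M\to(0,1]$ be continuous, and suppose that the length distance $d_\kappa$ of the norms $\kappa(x)\|\cdot\|_x$ is complete. On a complete $M$ one may take $\kappa=1/(1+d(\cdot,p))$. Assume (F2), and replace (F1) by the following: for all $\zeta_0$ and $\e>0$ there is $\delta>0$ such that $|F(x,\xi)-F(x,\zeta)|\leq\e$ whenever $\Delta(\zeta,\zeta_0)\leq\delta$ and $\|\xi-\zeta\|\leq\delta\kappa(x)$. Then Theorem \ref{max} still holds, and so do existence and uniqueness of bounded solutions when $F_0$ is bounded.

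To see this, apply Ekeland's principle for $d_\kappa$ to the function $g$ in the proof of Proposition \ref{doubling}. Since $d_\kappa(\cdot,q)\leq2\kappa(q)d(\cdot,q)$ near $q$, Lemma \ref{small}(1) gives $\|\zeta_n-\xi_n\|/\kappa(z_n)\to0$. Hence \eqref{vertical} holds, and the rest of the argument is unchanged. Example \ref{ex1} corresponds to $\kappa=e^{-|x|}$, for which $d_\kappa$ is not complete.
\end{rem}

We finish with two questions that our arguments do not settle.

\begin{op}
Do (F1) and (F2$'$) together suffice for Theorem \ref{main}? In finite dimensions they do, because there (F1) implies (F1$'$) by compactness.
\end{op}

\begin{op}
Example \ref{ex2} rules out existence under hypotheses which are only local in $x$, but it says nothing about uniqueness. If $G$ is Lipschitz and $f$ is bounded and continuous on $\ell_2$, can $u+G(du)=f$ have two bounded viscosity solutions?
\end{op}

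\end{document}
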